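\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[3]

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\oE}{\overline{\mathcal{E}}_{N,l}}
\newcommand{\oD}{\overline{\mathcal{D}}_{N,l}}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\js}{\langle v_*\rangle}
\newcommand{\jx}{\langle \xi\rangle}
\newcommand{\ab}{{\alpha\beta}}
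\newcommand{\Zab}{Z^\alpha_\beta}
\newcommand{\nn}[1]{[\![#1]\!]}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[A Lyapunov functional for the non-cutoff VMB system]
{A Single Lyapunov Functional for the Diffusive Limit of the
Non-cutoff Vlasov--Maxwell--Boltzmann System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Xu, Zhou, Gong and Wu obtained global solutions near a Maxwellian of the two-species
Vlasov--Maxwell--Boltzmann system without angular cutoff, with energy and decay estimates uniform in
the Knudsen number, for $\gamma>\max\{-3,-\frac32-2s\}$ and $0<s<1$. We give a simpler proof of
this theorem, with the same norms and the same rates. All the estimates follow from one differential
inequality for one quadratic functional. No decay of the electromagnetic field is assumed in
advance, hard and soft potentials are treated together, and only unweighted estimates for the
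collision operator are quoted. The same inequality yields the construction of the solution. We then
derive the two-fluid incompressible Navier--Stokes--Fourier--Maxwell limit with Ohm's law.
\\[3mm]
{\em Mathematics Subject Classification (2020)}: 35Q20; 35Q83
\\[1mm]
{\em Keywords}: Vlasov--Maxwell--Boltzmann system; non-cutoff potentials; Lyapunov functional;
diffusive limit.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Description of the Problem}
\hspace*{\fill}

In the diffusive scaling, a dilute plasma of two species obeys the Vlasov--Maxwell--Boltzmann (VMB)
system
\begin{equation}\label{VMB}
\left\{\begin{aligned}
&\e\partial_tF_\pm+v\cdot\nabla_xF_\pm\pm(\e E+v\times B)\cdot\nabla_vF_\pm
 =\frac1\e Q(F_++F_-,F_\pm),\\
&\partial_tE-\nabla_x\times B=-\frac1{\e^2}\int_{\R^3}v(F_+-F_-)\dd v,\qquad
 \partial_tB+\nabla_x\times E=0,\\
&\nabla_x\cdot E=\frac1\e\int_{\R^3}(F_+-F_-)\dd v,\qquad \nabla_x\cdot B=0.
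\end{aligned}\right.
\end{equation}
Here $x,v\in\R^3$, $\e\in(0,1]$ is the Knudsen number, and
\[
Q(F,G)=\iint_{\R^3\times\mathbb S^2}\cB\,(F_*'G'-F_*G)\dd v_*\dd\sigma,\qquad
v',\,v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\sigma .
\]
Primes and stars indicate evaluation at $v',v_*,v'_*$. We order the arguments of $Q$ as in
\cite{AMUXY12,GS}, which is opposite to \cite{XZGW}. Let $\chi$ be the angle between $v-v_*$ and
$\sigma$. The kernel is supported in $\chi\le\pi/2$, and there
\begin{equation}\label{kernel}
\cB=|v-v_*|^\gamma b(\cos\chi),\quad \sin\chi\,b(\cos\chi)\approx\chi^{-1-2s},\quad
0<s<1,\quad \gamma>\max\{-3,-\tfrac32-2s\}.
\end{equation}
We put $\gamma_s:=\gamma+2s$. The potential is called hard if $\gamma_s\ge0$ and soft otherwise.

For hard spheres and $\e=1$, global solutions near a Maxwellian are due to Guo \cite{Guo}, and their
decay in the whole space to Duan--Strain \cite{DS}. The non-cutoff theory rests on the work of
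Gressman--Strain \cite{GS} and Alexandre--Morimoto--Ukai--Xu--Yang \cite{AMUXY12}. It was carried
over to the VMB system by Duan--Liu--Yang--Zhao \cite{DLYZ} for $s\ge\frac12$ and by
Fan--Lei--Liu--Zhao \cite{FLLZ} for $s<\frac12$. Perturbations with polynomial tails were studied by
Cao--Deng--Li \cite{CDL2}.

The limit $\e\to0$ leads to the two-fluid incompressible Navier--Stokes--Fourier--Maxwell (NSFM)
system. It was studied by Ars\'enio--Saint-Raymond \cite{AS} for renormalized solutions, by
Jiang--Luo \cite{JLuo} for classical solutions with hard spheres, and by Jiang--Lei \cite{JLei} for
non-cutoff soft potentials with $s\ge\frac12$. Xu--Zhou--Gong--Wu \cite{XZGW} reached the whole range
\eqref{kernel}. Their scheme has recently been adapted to the one-species system by Liu--Xu--Zhou
\cite{LXZ}.

The aim of this paper is a simpler and complete proof of the main theorem of \cite{XZGW}, the global
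estimate uniform in $\e$. References to \cite{XZGW} are to its arXiv version of May 2024. None of its
lemmas is used.

\subsection{Reformulation of the Problem}
\hspace*{\fill}

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$, $F_\pm=\mu+\e\mu^{1/2}f_\pm$, $f=[f_+,f_-]$ and $U=(f,E,B)$.
The dependence of $U$ on $\e$ is displayed only when we let $\e\to0$. Put
$q_0=\operatorname{diag}(1,-1)$, $q_1=[1,-1]$, $q_2=[1,1]$. For scalar functions let
$\Gamma_0(f,h)=\mu^{-1/2}Q(\mu^{1/2}f,\mu^{1/2}h)$, and for pairs let
\[
\Gamma_\pm(f,h)=\Gamma_0(f_++f_-,h_\pm),\qquad Lf=-\Gamma(q_2\mu^{1/2},f)-\Gamma(f,q_2\mu^{1/2}).
\]
In place of $\nabla_v$ we use the commuting operators
\[
Z:=\mu^{-1/2}\nabla_v\,\mu^{1/2}=\nabla_v-\frac v2 .
\]
Since $Q$ commutes with translations in $v$, they obey an exact Leibniz rule:
\begin{equation}\label{leibniz}
Z_i\Gamma(f,h)=\Gamma(Z_if,h)+\Gamma(f,Z_ih).
\end{equation}
With $K:=q_0(\e E+v\times B)\cdot Z$ and $S:=\Gamma(f,f)-Kf$, the system \eqref{VMB} becomes
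\begin{equation}\label{rVMB}
\left\{\begin{aligned}
&\partial_tf+\frac1\e v\cdot\nabla_xf-\frac1\e(E\cdot v)q_1\mu^{1/2}+\frac1{\e^2}Lf=\frac1\e S,\\
&\partial_tE-\nabla_x\times B=-j,\qquad \partial_tB+\nabla_x\times E=0,\\
&\nabla_x\cdot E=n,\qquad\nabla_x\cdot B=0,
\end{aligned}\right.
\end{equation}
where $n=\langle f,q_1\mu^{1/2}\rangle$, $j=\e^{-1}\langle f,q_1v\mu^{1/2}\rangle$ and
$\langle\cdot,\cdot\rangle$ is the scalar product of $L^2_v$. We abbreviate the first two lines as
$\partial_tU=\mathcal F(U)$ and call the third line the Gauss laws.

The orthogonal projection onto the kernel of $L$ is
\[
\bP f=\Big\{\Big(\rho+u\cdot v+\theta\frac{|v|^2-3}2\Big)q_2+\frac n2q_1\Big\}\mu^{1/2}.
\]
We write $\bP^\perp=\mathbf I-\bP$, $g=\bP^\perp f$ and $G=g/\e$. With
$\mathsf A=v\otimes v-\frac13|v|^2I$ and $\mathsf B=\frac12(|v|^2-5)v$, we shall use the moments
\begin{gather*}
\Sigma=\tfrac12\langle G,q_2\mathsf A\mu^{1/2}\rangle,\qquad
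\Theta=\tfrac12\langle G,q_2\mathsf B\mu^{1/2}\rangle,\\
j=\langle G,q_1v\mu^{1/2}\rangle,\qquad
\omega=\langle G,q_1(\tfrac13|v|^2-1)\mu^{1/2}\rangle .
\end{gather*}
The collision invariants give $\bP\Gamma(f,f)=0$. An integration by parts in $v$ then shows
\begin{equation}\label{PS}
\e^{-1}\bP S=\Big\{\frac12(nE+j\times B)\cdot v+\frac\e6(j\cdot E)(|v|^2-3)\Big\}q_2\mu^{1/2}.
\end{equation}
Applying $\bP$ to \eqref{rVMB}, we obtain the balance laws
\begin{equation}\label{laws}
\begin{aligned}
&\partial_t\rho+\frac1\e\nabla_x\cdot u=0,&\quad
&\partial_tu+\frac1\e\nabla_x(\rho+\theta)+\nabla_x\cdot\Sigma=\frac12(nE+j\times B),\\
&\partial_tn+\nabla_x\cdot j=0,&
&\partial_t\theta+\frac2{3\e}\nabla_x\cdot u+\frac23\nabla_x\cdot\Theta=\frac\e3\,j\cdot E .
\end{aligned}
\end{equation}

\subsection{Notations}
\hspace*{\fill}

Unless stated otherwise, the positive constants $c,C$ and those implicit in $\lesssim$ and $\approx$
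do not depend on $\e$ or $t$. Single bars denote norms in $v$. Double bars denote norms in $(x,v)$
or in $x$; in particular $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$. We set
$\jv=(1+|v|^2)^{1/2}$, $|h|_{H^r_k}=|\jv^kh|_{H^r}$, $L^2_k=H^0_k$ and
$|U|^2=|f|_{L^2}^2+|E|^2+|B|^2$. The dissipation norm of \cite{AMUXY12} is
\begin{equation}\label{Dnorm}
|h|_D^2=\iiint\cB\Big\{\mu_*(h'-h)^2+h_*^2\big(\sqrt{\mu'}-\sqrt\mu\big)^2\Big\}
\dd\sigma\dd v_*\dd v .
\end{equation}
The Hilbert space $D$ is the completion of the Schwartz class in this norm, and $D^*$ is its dual
for the pairing $\langle\cdot,\cdot\rangle$. For a space $Y$ of functions of $v$ we write
$\|h\|_{H^rY}$ for the norm of $H^r(\R^3_x;Y)$. We abbreviate $H^rL^2$ to $H^r$, and $L^2D$,
$L^2D^*$ to $D$, $D^*$. A hat denotes the Fourier transform in $x$, and $\Lambda=|\nabla_x|$.
Finally $\partial^\alpha_\beta=\partial_x^\alpha\partial_v^\beta$ and
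$\Zab=\partial_x^\alpha Z^\beta$.

\subsection{Main Results}
\hspace*{\fill}

Fix an integer $N_0\ge3$ and numbers satisfying
\begin{gather}
N=N_0+3,\quad 1<\varrho<\tfrac32,\quad 0<\vartheta\le\tfrac{\varrho-1}2,\quad
0<\e_0\le1,\quad q>0,\quad l\in\R,\label{par}\\
m_v\ge1,\qquad 0\le m_x\le m_v+\min\{0,\gamma_s\},\qquad m_x+\gamma_s\ge1+(1-s)m_v .\label{mm}
\end{gather}
For $|\alpha|+|\beta|\le N$ define
\[
\overline w_\ab=\jv^{l-m_x|\alpha|-m_v|\beta|}e^{q\jv/(1+t)^\vartheta},\qquad
\tau_\ab=\begin{cases}1,&|\alpha|+|\beta|<N,\\ \tau,&|\alpha|+|\beta|=N,\ \beta\ne0,\\
\sqrt\e\,\tau,&|\alpha|=N,\end{cases}
\]
where $\tau=(1+t)^{-(1+\e_0)/4}$. Let $h_\alpha=g$ if $|\alpha|<N$ and $h_\alpha=f$ if $|\alpha|=N$.
The energy and the dissipation rate of \cite{XZGW} are
\begin{align}
\oE\approx{}&\|\Lambda^{-\varrho}U\|^2+\|U\|_{H^N}^2
 +\sum_{|\alpha|+|\beta|\le N}\tau_\ab^2\|\overline w_\ab\partial^\alpha_\beta h_\alpha\|^2,
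 \label{oE}\\
\oD\approx{}&\|\Lambda^{-\varrho}G\|_D^2+\|G\|_{H^ND}^2+\|\Lambda^{1-\varrho}(\bP f,B)\|^2
 +\|\nabla_x\bP f\|_{H^{N-1}}^2+\|\nabla_xB\|^2_{H^{N-2}}\notag\\
&+\|\Lambda^{-\varrho}n\|^2+\|n\|^2+\|\Lambda^{-\varrho}E\|_{H^1}^2+\|E\|_{H^{N-1}}^2
 +\sum_{|\alpha|+|\beta|=N}\frac{\tau_\ab^2}{1+t}\|\overline w_\ab\partial^\alpha_\beta h_\alpha\|^2
 \notag\\
&+\sum_{|\alpha|+|\beta|\le N}\tau_\ab^2\Big\{\|\overline w_\ab\partial^\alpha_\beta G\|_D^2
 +\frac{\|\jv^{1/2}\overline w_\ab\partial^\alpha_\beta h_\alpha\|^2}{(1+t)^{1+\vartheta}}\Big\}.
 \label{oD}
\end{align}
As in \cite{XZGW}, these functionals are specified up to equivalence, uniformly in $t$ and $\e$, and
\eqref{est1} below refers to a suitable representative.

\begin{theorem}\label{th1}
Assume \eqref{kernel}, \eqref{par} and \eqref{mm}. There are $\delta_1,c,C>0$ such that the
following holds for every $\e\in(0,1]$. If the initial state satisfies the Gauss laws and
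$\oE(0)\le\delta_1^2$, then \eqref{rVMB} has a global solution, unique among the solutions for which
$\oE$ is locally bounded in time. For all $t\ge0$,
\begin{align}
&\oE(t)+c\int_0^t\oD(t')\dd t'\le\oE(0),\label{est1}\\
&\sum_{k\le|\alpha|\le N_0}\|\partial^\alpha U(t)\|^2\le C\,\oE(0)(1+t)^{-(k+\varrho)},
\qquad k=0,1.\label{est2}
\end{align}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{XZGW}. There $m_x=m_v=\max\{\gamma_s/2,1/s\}$ for hard potentials,
and $m_v=(1-2\gamma)/s$, $m_x=m_v+\gamma$ for soft potentials. The quantity
$m_x+\gamma_s-(1-s)m_v$ equals $sm_v+\gamma_s\ge1$ in the first case and $1+2s$ in the second, and
the other conditions in \eqref{mm} are clear. The smallness of $q$ and the lower bound on $l$
required in \cite{XZGW} are not needed.
\end{remark}

The limit system is
\begin{equation}\label{NSFM}
\left\{\begin{aligned}
&\partial_tu+u\cdot\nabla_xu-\nu\Delta_xu+\nabla_xp=\tfrac12(nE+j\times B),&&\nabla_x\cdot u=0,\\
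&\partial_t\theta+u\cdot\nabla_x\theta-\kappa\Delta_x\theta=0,&&\rho+\theta=0,\\
&\partial_tE-\nabla_x\times B=-j,&&\nabla_x\cdot E=n,\\
&\partial_tB+\nabla_x\times E=0,&&\nabla_x\cdot B=0,\\
&j=nu+\sigma\big(E+u\times B-\tfrac12\nabla_xn\big),&&\omega=n\theta ,
\end{aligned}\right.
\end{equation}
with the positive constants $\nu,\kappa,\sigma$ of \eqref{coef}.

\begin{theorem}\label{th2}
Let $U^\e$ be solutions given by Theorem \ref{th1}. Suppose that $U^\e(0)\to(f_0,E_0,B_0)$ in $H^N$
as $\e\to0$, where $f_0=\bP f_0$ has coefficients $\rho_0,u_0,\theta_0,n_0$.
\begin{itemize}
\item[(1)] $U^\e\to U=(f,E,B)$ weakly-$*$ in $L^\infty(\R^+;H^N)$ and strongly in
$L^2(0,T;H^{N-1}_{\rm loc})$ for all $T$. Moreover $(j^\e,\omega^\e)\to(j,\omega)$ weakly in
$L^2(\R^+;H^N)$, and
\[
\sup_{t\ge0}\|(E^\e-E,B^\e-B)\|_{H^{N-1}}\to0 .
\]
Here $f=\bP f$, and the limit is the unique solution of \eqref{NSFM} with
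\[
(\rho,u,\theta,n,\omega,E,B)\in L^\infty_tH^N\cap C_tH^{N-1},\qquad
j\in L^\infty_tH^{N-1}\cap C_tH^{N-2}
\]
and $(u,\theta,E,B)|_{t=0}=(\mathcal Pu_0,\frac35\theta_0-\frac25\rho_0,E_0,B_0)$, where
$\mathcal P$ is the Leray projection.
\item[(2)] If $\nabla_x\cdot u_0=0$ and $\rho_0+\theta_0=0$, then also
$\sup_{t\ge0}\|f^\e-f\|_{H^{N-1}}\to0$, and $(j^\e,\omega^\e)\to(j,\omega)$ strongly in
$L^2(0,T;H^{N-1})$ for all $T$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{th2} differs from \cite[Theorem 1.2]{XZGW} in the mode of convergence of $f^\e$ and of
$(j^\e,\omega^\e)$. We do not prove the stronger modes stated there, because they fail in general.
\begin{itemize}
\item[(a)] Convergence of $f^\e$ uniformly in $t\ge0$ forces $f(0)=f_0$. So the hypothesis of (2) is
necessary for it.
\item[(b)] The pair $(j^\e,\omega^\e)$ need not converge uniformly in time. For the data
$f^\e(0)=\frac\e2(j_0\cdot v)q_1\mu^{1/2}$, $E_0=B_0=0$, with a small $j_0\in C_c^\infty$, the limit
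is zero while $j^\e(0)=j_0$.
\item[(c)] It need not converge weakly-$*$ in $L^\infty_tH^N$. By Ohm's law this would give
$n_0\in H^{N+1}$, which the hypotheses do not imply.
\end{itemize}
\end{remark}

\subsection{Difficulties and Innovations}
\hspace*{\fill}

The Lorentz force costs one velocity derivative and one power of $v$, while collisions return only a
fraction of a derivative. In \cite{XZGW} this is met by eight nonlinear lemmas of four parts each,
four weighted energy estimates and four macroscopic estimates. A decay rate of the field is assumed
and then recovered by a second round of nonlinear estimates. We keep the norms of that paper,
including its factor $\sqrt\e$ at top order, and change the argument in four places.

\subsubsection{Conjugated derivatives}
By \eqref{leibniz}, no derivative falls on the Maxwellian inside $\Gamma$. So one commutator
estimate, Lemma \ref{lem:coll}, yields all the weighted bounds for $L$ and $\Gamma$. The three
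electromagnetic terms merge into $Kf$. Using $Z$ amounts to differentiating $F$ rather than $f$, as
one does for polynomial perturbations \cite{CDL,CDL2}. It does not change the norms, because each
velocity derivative lowers the weight by at least $\jv$. Earlier collision estimates with
exponential weights can be found in \cite{DLYZ,FLLZ,LXZ}.

\subsubsection{A weight that does not degenerate}
The decreasing exponential weight, which absorbs the growth of $E\cdot v$, goes back to
Duan--Yang--Zhao \cite{DYZ}. We let its exponent decrease from $q$ to $4q/5$ instead of $0$. The
hypothesis on the data is unchanged, and powers of $v$ become harmless in all unweighted estimates.

\subsubsection{A pointwise bound for the Lorentz force}
Following Cao--Deng--Li \cite{CDL}, the paper \cite{XZGW} interpolates $\nabla_v$ between weighted
$H^s$ and $H^{1+s}$ norms. We use the same idea in the anisotropic geometry of \cite{GS}. There it
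reduces to Taylor's formula on an ellipsoid, and it bounds $\nabla_v$ and $v\times\nabla_v$ at the
same cost. Hard and soft potentials then differ only in the choice of $m_x,m_v$.

\subsubsection{Decay as part of the energy}
We prove one macroscopic inequality for each Fourier mode, of the type used in \cite{DS}, and
integrate it against different multipliers. As in Guo--Wang \cite{GW}, decay comes from the norm of
$\dot H^{-\varrho}$. Since $\varrho>1$, the associated dissipation also controls $\bP f$ and $B$ in
$L^2$, so the arguments of $\Gamma$ need no macro-micro splitting. Finally we put
$(1+t)^{1+\varrho}\|\nabla_xU\|^2_{H^{N_0-1}}$ into the energy itself. The outcome is an inequality
$\dot\cE+c\cD\le0$ that holds at every small regular state, with no reference to its past. It
therefore applies directly to approximate solutions.

\medskip
Section \ref{sec2} contains the estimates in the velocity variable and the nonlinear bounds. The
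Lyapunov functional is built in Section \ref{sec3}. Theorems \ref{th1} and \ref{th2} are proved in
Sections \ref{sec4} and \ref{sec5}.

\section{Nonlinear Estimates}\label{sec2}

The inequalities of this section are proved for smooth, rapidly decaying functions and extend by
density.

\subsection{Preliminary Lemmas}
\hspace*{\fill}

Let $\cL_1=-\Gamma_0(\mu^{1/2},\cdot)$ and $\cL=\cL_1-\Gamma_0(\cdot,\mu^{1/2})$, and let $P_0$ be
the orthogonal projection onto $\operatorname{span}\{1,v_i,|v|^2\}\mu^{1/2}$. With
$d(v,v')^2=|v-v'|^2+\frac14(|v|^2-|v'|^2)^2$, the norm of Gressman and Strain is
\[
|h|_{N^{s,\gamma}}^2=|h|^2_{L^2_{\gamma_s/2}}
+\iint_{d\le1}(\jv\langle v'\rangle)^{\frac{\gamma_s+1}2}\frac{(h'-h)^2}{d(v,v')^{3+2s}}\dd v\dd v'.
\]
The next lemma lists all the estimates that we quote from kinetic theory. They concern one species
and involve neither weights nor fields.

\begin{lemma}\label{lem:known}
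Under \eqref{kernel}, scalar functions satisfy
\begin{gather}
|h|_{L^2_{\gamma_s/2}}+|h|_{H^s_{\gamma/2}}\lesssim|h|_D\lesssim|h|_{H^s_{\gamma_s/2}},\label{K1}\\
|(I-P_0)h|_D^2\lesssim\langle\cL h,h\rangle\le2\langle\cL_1h,h\rangle\lesssim|h|_D^2,\label{K2}\\
\langle\cL h,h\rangle\approx|(I-P_0)h|^2_{N^{s,\gamma}},\label{K3}\\
|\Gamma_0(f,h)|_{D^*}\lesssim|f|_{L^2}|h|_D.\label{K4}
\end{gather}
\end{lemma}

Estimates \eqref{K1} and \eqref{K2} are Propositions 2.2 and 2.1 of \cite{AMUXY12}, and \eqref{K3}
is the sharp linear estimate of \cite[Section 2]{GS}. For \eqref{K4} in the range \eqref{kernel} see
\cite{AMUXY13} and the appendix of \cite{MS}; for hard potentials it is also \cite[Theorem 2.1]{GS}.

We draw two consequences. The first is
\begin{equation}\label{coer}
\langle Lh,h\rangle\gtrsim|\bP^\perp h|_D^2 .
\end{equation}
Indeed, $L(hq_2)=2(\cL h)q_2$ and $L(hq_1)=2(\cL_1h)q_1$ for scalar $h$. So it suffices to bound
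$|h|_D$ by the seminorm $\langle\cL_1h,h\rangle^{1/2}$ when $h\perp\mu^{1/2}$. By \eqref{K2} this
seminorm controls $|(I-P_0)h|_D$, hence also its own value at $P_0h$. The identity
$\langle\cL_1h,h\rangle=\frac12\iiint\cB\mu\mu_*(\phi'-\phi)^2$, with $\phi=\mu^{-1/2}h$, shows that
it is a norm on the four-dimensional space where $P_0h$ lies. This proves \eqref{coer}.

Secondly, \eqref{K2} and \eqref{K3} give $|h|_D\approx|h|_{N^{s,\gamma}}$, because both norms
control $P_0h$. Put
\[
(\Omega h)(v)^2=\jv\int_{d\le1}\frac{|h'-h|^2}{d(v,v')^{3+2s}}\dd v',\qquad
|z|_v^2=|z|^2+(v\cdot z)^2 .
\]
For $|z|\le1$ we have $\frac12|z|_v\le d(v,v+z)\le\frac32|z|_v$, and the ellipsoid $\{|z|_v\le r\}$
has volume $\frac{4\pi}3r^3/\jv$. Hence $\jv\int_{d\le1}d^{-1-2s}\dd v'\lesssim1$. Let
$w=\jv^\ell e^{\lambda\jv}$ with $\ell,\lambda$ in a bounded subset of $\R$. If
$|\phi|+|\nabla\phi|\lesssim w$, it follows that $\Omega(\phi h)\lesssim w(\Omega h+|h|)$. Using
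this also with $1/w$ in place of $w$, we get
\begin{equation}\label{equiv}
|wh|_D^2\approx\int w^2\jv^{\gamma_s}\big(|h|^2+(\Omega h)^2\big)\dd v,\qquad
|\phi h|_D\lesssim|wh|_D .
\end{equation}
In particular $|wh|_D$ is monotone in the weight, up to a constant. We use this without comment.

\begin{lemma}\label{lem:coll}
Let $w=\jv^\ell e^{\lambda\jv}$, with $(\ell,\lambda)$ in a compact subset of $\R\times(0,\infty)$,
and put $|f|_*=|e^{\frac34\lambda\jv}f|_{L^2}$. Then, for $|\beta|\le N$,
\begin{align}
|w\Gamma(f,h)|_{D^*}&\le|f|_*\big(C_0|wh|_D+C|\mu h|_{L^2}\big)\lesssim|f|_*|wh|_D,\label{wG}\\
\langle Lh,w^2h\rangle&\ge c_0|wh|_D^2-C|\mu h|_{L^2}^2,\label{wL}\\
\langle Z^\beta Lh,w^2Z^\beta h\rangle&\ge c|wZ^\beta h|_D^2
 -C\sum_{\beta'<\beta}|wZ^{\beta'}h|_D^2-C|h|_D^2.\label{wZL}
\end{align}
The constants $c_0,C_0>0$ depend only on the collision kernel.
\end{lemma}

\begin{proof}
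The main point is that, for every $\eta>0$,
\begin{equation}\label{comm}
|w\Gamma_0(f,h)-\Gamma_0(f,wh)|_{D^*}\le|f|_*\big(\eta|wh|_D+C_\eta|\mu h|_{L^2}\big).
\end{equation}
Put $H=wh$ and $\psi=w'/w-1$. After the pre-post collisional change of variables, the commutator
tested against $\varphi$ equals
\[
\mathcal C=\iiint\cB\,f_*H\,\psi\,\sqrt{\mu'_*}\,\varphi' ,
\]
understood as the limit of the integrals over $\chi>\chi_0$ as $\chi_0\to0$.

We first estimate $\psi$. Let $e_*$ stand for $e^{\lambda|v_*|/\sqrt2}$ times a power of $\js$ that
may change from line to line. Since $1/\sqrt2<3/4$, we have $\int e_*^2f_*^2\dd v_*\lesssim|f|_*^2$.
If $\phi$ is the azimuth of $\sigma$ about $v-v_*$, measured from $v+v_*$, then
\begin{equation}\label{vprime}
|v'|^2=\cos^2\tfrac\chi2\,|v|^2+\sin^2\tfrac\chi2\,|v_*|^2+\sin\chi\,|v\times v_*|\cos\phi .
\end{equation}
Hence $(|v|-|v_*|)/\sqrt2\le|v'|\le|v|+|v_*|/\sqrt2$. Regard $w$ as a function of $|v|^2$. Between
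$|v|^2$ and $|v'|^2$, its derivative of order $k\le2$ is therefore $O(e_*w(v)\jv^{-k})$.

Let $r=\min\{1,|v-v_*|\}$ and $\zeta=\jv^{1/2}\chi$. By \eqref{vprime}, the quantity
$(|v'|^2-|v|^2)/\jv$ is $O(\js^2r(\zeta+\zeta^2))$, and its mean in $\phi$ is $O(\js^2r\zeta^2)$.
Taylor's formula gives $|\psi|\lesssim e_*r(\zeta+\zeta^2)$, and
$|\int\psi\dd\phi|\lesssim e_*r\zeta^2$ when $\zeta\le1$. Moreover $|\psi|\lesssim e_*$ always, and
$\zeta^2\lesssim\js$ when $r<1$. Altogether
\[
|\psi|\lesssim e_*r\min\{1,\zeta\},\qquad
\Big|\int_0^{2\pi}\psi\dd\phi\Big|\lesssim e_*r\min\{1,\zeta^2\}.
\]
Integrating against $\chi^{-1-2s}\dd\chi$, we obtain
\begin{equation}\label{psi}
\int b\,\psi^2\dd\sigma\lesssim e_*^2r^2\jv^s,\qquad
\Big|\int b\,\psi\dd\sigma\Big|\lesssim e_*r\jv^s .
\end{equation}

Now insert in $\mathcal C$ the decomposition
\[
\sqrt{\mu'_*}\,\varphi'=\sqrt{\mu'_*}\,(\varphi'-\varphi)+\big(\sqrt{\mu'_*}-\sqrt{\mu_*}\big)\varphi
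+\sqrt{\mu_*}\,\varphi .
\]
The squares of the first two terms, integrated against $\cB$, are the two parts of $|\varphi|_D^2$.
For these terms we use the Cauchy--Schwarz inequality and the first bound in \eqref{psi}. For the
third we use the second bound, then the Cauchy--Schwarz inequality and
$\int|v-v_*|^\gamma\mu_*\dd v_*\lesssim\jv^\gamma$. This gives
\[
|\mathcal C|^2\lesssim|\varphi|_D^2\iint|v-v_*|^\gamma r^2\jv^se_*^2f_*^2H^2\dd v\dd v_* .
\]
Since $\gamma+2>-2s$,
\[
|v-v_*|^\gamma r^2\jv^s\lesssim\js^C\big(\eta\jv^\gamma|v-v_*|^{-2s}+C_\eta\jv^{\gamma+s}\big).
\]
By Hardy's inequality and \eqref{K1}, $\int|v-v_*|^{-2s}\jv^\gamma H^2\dd v\lesssim|H|_D^2$. Since
$\gamma+s<\gamma_s$, cutting at a large radius gives
$C_\eta\int\jv^{\gamma+s}H^2\le\eta|H|_D^2+C'_\eta|\mu h|_{L^2}^2$. This proves \eqref{comm}.

Estimate \eqref{wG} follows from \eqref{comm} and \eqref{K4}. For \eqref{wL}, write
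\[
wLh=2\cL_1(wh)+2[w,\cL_1]h-w\Gamma(h,q_2\mu^{1/2}).
\]
By \eqref{K2}, $\langle\cL_1(wh),wh\rangle\ge c_0|wh|_D^2-C|h|_*^2$. By \eqref{comm} and \eqref{wG},
the other two terms have $D^*$ norm at most $\eta|wh|_D+C_\eta|h|_*$. It remains to note that
$|h|_*\le\eta|wh|_D+C_\eta|\mu h|_{L^2}$ for every $\eta>0$.

By \eqref{leibniz} and \eqref{wG},
$|w[Z^\beta,L]h|_{D^*}\lesssim\sum_{\beta'<\beta}|wZ^{\beta'}h|_D$. So \eqref{wZL} follows from
\eqref{wL}, applied to $Z^\beta h$, and from
\[
|\mu Z^\beta h|_{L^2}\le\eta|\mu Z^\beta h|_{H^s}+C_\eta|\mu Z^\beta h|_{H^{-N}}
\lesssim\eta|wZ^\beta h|_D+C_\eta|h|_D .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lor}
Let $w$ be as in Lemma \ref{lem:coll}, and let $X$ be a component of $Z$ or of
$v\times Z=v\times\nabla_v$. Under \eqref{mm},
\[
|wXh|_{D^*}\lesssim|\jv^{m_x}wh|_D+|\jv^{m_x-m_v}wZh|_D .
\]
\end{lemma}

\begin{proof}
Fix $v$ and $0<r\le\frac12$. We take the quadratic mean over the ellipsoid $|z|_v\le r$ in
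\[
z\cdot\nabla h(v)=h(v+z)-h(v)-\int_0^1z\cdot\big(\nabla h(v+az)-\nabla h(v)\big)\dd a .
\]
For $p\in\R^3$, the mean of $(z\cdot p)^2$ is
\[
\frac{r^2}5\,p\cdot(I+v\otimes v)^{-1}p=\frac{r^2}{5\jv^2}\big(|p|^2+|v\times p|^2\big).
\]
The mean of $|h(v+z)-h(v)|^2$ is $O(r^{2s}(\Omega h)^2)$, by the definition of $\Omega$. The same
bound applies to $\nabla h$ with radius $ar$. Hence
\[
|\nabla h|+|v\times\nabla h|\lesssim\jv\big(r^{s-1}\Omega h+r^s\,\Omega\nabla h\big).
\]
Choose $r=\frac12\jv^{-m_v}$. The last condition in \eqref{mm} gives
\[
|Xh|\lesssim\jv^{m_x+\gamma_s}\big(|h|+\Omega h+\jv^{-m_v}\Omega\nabla h\big).
\]
By \eqref{K1}, $|wXh|_{D^*}\lesssim|\jv^{-\gamma_s/2}wXh|_{L^2}$. So \eqref{equiv} yields the claim
with $\nabla h$ in place of $Zh$. Finally $\nabla h=Zh+\frac v2h$ and $m_v\ge1$.
\end{proof}

We also record three product rules in $\R^3_x$. In them $\phi\psi$ may denote any bounded bilinear
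map between Hilbert spaces:
\begin{align}
\|\phi\psi\|&\lesssim\|\phi\|_{H^{i_1}}\|\psi\|_{H^{i_2}}
 \qquad(i_1,i_2\in\mathbb N,\ i_1+i_2\ge2),\label{P1}\\
\|\nabla(\phi\psi)\|_{H^{N_0-1}}&\lesssim\|\nabla\phi\|_{H^{N_0-1}}\|\nabla\psi\|_{H^{N_0-1}},
 \label{P2}\\
\|\Lambda^{-\varrho}(\phi\psi)\|&\lesssim\|\phi\psi\|_{L^1_x}+\|\phi\psi\|
 \lesssim\|\phi\|_{H^2}\|\psi\|.\label{P3}
\end{align}
The first is Sobolev's embedding, and it implies that $H^k$ is an algebra for $k\ge2$. The second
follows from the first and $\|\phi\|_{L^\infty}\lesssim\|\nabla\phi\|_{H^1}$. The third holds because
$|\xi|^{-2\varrho}$ is locally integrable.

\subsection{Estimates on the Nonlinear Terms}
\hspace*{\fill}

Let $k_0=1+|\gamma_s|/2$ and let $\zeta(v)$ be a Schwartz function. From \eqref{K1}, \eqref{K4} and
an integration by parts in $v$ we have
\begin{gather}
|\Gamma(f,f)|_{D^*}+|K\bP f|_{D^*}+|\langle Kf,\zeta\rangle|\lesssim|U|\,|f|_D,\label{N1}\\
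|Kh|_{D^*}\lesssim|(E,B)|\,|h|_{H^1_{k_0}},\qquad |S|_{D^*}\lesssim|U|\,|f|_{H^1_{k_0}}.\label{N2}
\end{gather}
Each of these comes from a bounded bilinear map, so \eqref{P1}--\eqref{P3} apply to it.

For the weighted estimates we replace $\overline w_\ab$ by the larger weight
\begin{equation}\label{weight}
w_\ab=\jv^{l-m_x|\alpha|-m_v|\beta|}e^{\lambda(t)\jv},\qquad
\lambda(t)=\frac q5\Big(4+\frac1{(1+t)^{\vartheta}}\Big).
\end{equation}
It equals $\overline w_\ab$ at $t=0$. Uniformly in $t$, it dominates $\jv^ke^{\frac34q\jv}$ for every
fixed $k$. Put
\[
\nn h=\sum_{|\alpha|+|\beta|\le N}\tau_\ab\|w_\ab\Zab h\|,\qquad
\nn h_D=\sum_{|\alpha|+|\beta|\le N}\tau_\ab\|w_\ab\Zab h\|_D .
\]

\begin{lemma}\label{lem:NL}
For $|\alpha|+|\beta|\le N$,
\[
\tau_\ab\|w_\ab\Zab\Gamma(f,f)\|_{D^*}\lesssim\nn f\,\nn f_D,\qquad
\tau_\ab\|w_\ab[\Zab,K]h\|_{D^*}\lesssim\|(E,B)\|_{H^N}\nn h_D .
\]
\end{lemma}

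\begin{proof}
For $(\alpha',\beta')\le(\alpha,\beta)$ put $k=|\alpha-\alpha'|+|\beta-\beta'|$. Since
$m_v\ge m_x\ge0$,
\begin{equation}\label{gain}
w_\ab\le\jv^{m_x}w_\ab\le w_{\alpha'+\alpha'',\beta'}\qquad\text{if }|\alpha''|\le k-1 .
\end{equation}

By \eqref{leibniz}, $\Zab\Gamma(f,f)$ is a linear combination of the terms
$\Gamma(Z^{\alpha-\alpha'}_{\beta-\beta'}f,Z^{\alpha'}_{\beta'}f)$. Apply \eqref{wG}, and then
\eqref{P1} with
\[
(i_1,i_2)=(2,0)\ \text{ if }k=0,\qquad(N-1-k,k-1)\ \text{ if }0<k<N,\qquad(0,2)\ \text{ if }k=N.
\]
By \eqref{gain}, each resulting derivative of $f$ carries at most its own weight. At most one of the
two factors has order $N$. If one does, it is $\Zab f$ itself, and it takes the factor $\tau_\ab$.
This proves the first estimate.

Since $[Z_i,v_{i'}]=\delta_{ii'}$, the commutator $[\Zab,K]h$ is a linear combination of terms
$q_0(\partial^{\alpha-\alpha'}\phi)XZ^{\alpha'}_{\beta'}h$ with $k\ge1$. Here $\phi$ is a component
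of $\e E$ or $B$, and $X$ is as in Lemma \ref{lem:lor}. Apply \eqref{P1} with $(N-k,k-1)$, then
Lemma \ref{lem:lor} and \eqref{gain}. After multiplication by $w_\ab$, such a term is bounded in
$L^2D^*$ by
\[
C\|(E,B)\|_{H^N}\sum_{|\alpha''|\le k-1,\ |\beta''|\le1}
\big\|w_{\alpha'+\alpha'',\beta'+\beta''}Z^{\alpha'+\alpha''}_{\beta'+\beta''}h\big\|_D .
\]
These derivatives have order at most $|\alpha|+|\beta|$, and order less than $N$ in $x$. So their
factors $\tau_{\alpha'+\alpha'',\beta'+\beta''}$ are at least $\tau_\ab$.
\end{proof}

\section{The a Priori Estimates}\label{sec3}

Call a state $U$ \emph{regular} if it belongs to $L^2$ and satisfies the Gauss laws, $\widehat U$ is
supported in a compact subset of $\{\xi\neq0\}$, and $e^{q\jv}f$ is a Schwartz function of $v$ with
values in $L^2_x$. In this section $U$ is any regular state. For a quantity $\mathcal Q(t,U)$ we
write
\[
\dot{\mathcal Q}=\partial_t\mathcal Q+\mathrm d_U\mathcal Q\,[\mathcal F(U)] .
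\]
Thus a dot is the time derivative computed from \eqref{rVMB}, regarded as a function of $(t,U)$.

\subsection{Macroscopic Estimate}
\hspace*{\fill}

Let $|S|_\sharp^2=\sum_\pm\sum_{|\beta|\le3}|\langle S_\pm,v^\beta\mu^{1/2}\rangle|^2$, so that
$|S|_\sharp\lesssim|S|_{D^*}$. Define
\[
\mathsf d=|\widehat G|_D^2+\frac{|\xi|^2}{\jx^2}|\bP\widehat f|_{L^2}^2+|\widehat n|^2
+\frac1{\jx^2}|\widehat E|^2+\frac{|\xi|^2}{\jx^4}|\widehat B|^2 .
\]

\begin{lemma}\label{lem:mode}
There is a quadratic form $\mathsf e$ in $\widehat U(\xi)$ such that, uniformly in $\xi$ and $\e$,
\begin{equation}\label{mode}
\mathsf e\approx|\widehat U|^2,\qquad
\dot{\mathsf e}+c\,\mathsf d\le\mathsf s:=2\re\langle\widehat S,\widehat G\rangle
+2\re\langle\e^{-1}\bP\widehat S,\bP\widehat f\rangle+C|\widehat S|_\sharp^2 .
\end{equation}
\end{lemma}

\begin{proof}
We drop the hats. The transport and Maxwell terms are skew, and the two terms $E\cdot j$ cancel.
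Hence
\begin{equation}\label{basic}
(|U|^2)^{\textstyle\cdot}+2\langle LG,G\rangle=2\e^{-1}\re\langle S,f\rangle .
\end{equation}
Put $R=|G|_D+|S|_\sharp$ and $M=(\Sigma,\Theta,j)$. Taking the corresponding moments of
\eqref{rVMB}, we find
\[
\e^2\dot M+Y=O(\jx R),\qquad
Y:=\Big(i\big(\xi\otimes u+u\otimes\xi-\tfrac23(\xi\cdot u)I\big),\ \tfrac52i\xi\theta,\
i\xi n-2E\Big).
\]
The first component of $Y$ has square norm $2|\xi|^2|u|^2+\frac23|\xi\cdot u|^2$. Since
$i\xi\cdot E=n$, the last one has square norm $(|\xi|^2+4)|n|^2+4|E|^2$. So, with
\[
y_1=\frac{|Y|}{\jx},\qquad y_2=\frac{|\xi||\rho|}{\jx},\qquad y_3=\frac{|\xi||B|}{\jx^2},
\]
we have $\mathsf d\approx|G|_D^2+y_1^2+y_2^2+y_3^2$. By \eqref{laws} and Maxwell's equations,
\[
\e\dot u+i\xi\rho=O\big(\jx(y_1+R)\big),\qquad \e|\dot Y|\lesssim\jx^2(y_1+y_2+y_3+R).
\]
The three forms
\[
I_1=\frac{\e^2\re(M\cdot\overline Y)}{\jx^2},\qquad
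I_2=\frac{\e\re(u\cdot\overline{i\xi\rho})}{\jx^2},\qquad
I_3=-\frac{\re(E\cdot\overline{i\xi\times B})}{\jx^4}
\]
are $O(|U|^2)$. Using $|M|\lesssim R$, $\e\dot\rho=-i\xi\cdot u$ and $|\xi\times B|=|\xi||B|$, we get
\begin{gather*}
\dot I_1+y_1^2\lesssim R(y_1+y_2+y_3+R),\\
\dot I_2+y_2^2\lesssim y_2(y_1+R)+y_1^2,\qquad
\dot I_3+y_3^2\lesssim y_3R+y_1^2 .
\end{gather*}
For small $\eta$, the form $I_0=I_1+\eta(I_2+I_3)$ therefore satisfies
$\dot I_0+c(y_1^2+y_2^2+y_3^2)\lesssim R^2$. Take $\mathsf e=|U|^2+\eta'I_0$ with $\eta'$ small, and
use \eqref{basic} and \eqref{coer}.
\end{proof}

We can now list the pieces of the Lyapunov functional. With the multipliers
\[
a_0=|\xi|^{-2\varrho}+\big(1+(1+t)^{-\e_0}\big)\sum_{|\alpha|=N}\xi^{2\alpha},\qquad
a_1=|\xi|^2\jx^{2N_0-2},
\]
put $y=\int a_1\mathsf e\dd\xi\approx\|\nabla_xU\|^2_{H^{N_0-1}}$ and $z=\int a_1\mathsf d\dd\xi$.
Define
\begin{align*}
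\cE_0&=\int a_0\,\mathsf e\dd\xi,&\cD_0&=\int a_0\,\mathsf d\dd\xi+\tau^4\|\nabla_x^NU\|^2,\\
\cE_1&=(1+t)^{1+\varrho}y,&\cD_1&=(1+t)^{1+\varrho}z+(1+t)^\varrho y,
\end{align*}
and, for $|\alpha|+|\beta|\le N$,
\begin{align*}
\cE_\ab&=\tau_\ab^2\|w_\ab\Zab h_\alpha\|^2,\\
\cD_\ab&=\tau_\ab^2\|w_\ab\Zab G\|_D^2
+\frac{\tau_\ab^2\|\jv^{1/2}w_\ab\Zab h_\alpha\|^2}{(1+t)^{1+\vartheta}}
+\frac{\mathbf 1_{|\alpha|+|\beta|=N}}{1+t}\,\cE_\ab .
\end{align*}
Let $\cX^2=\cE_0+\cE_1+\sum\cE_\ab$ and $\cD=\cD_0+\cD_1+\sum\cD_\ab$. In the next three lemmas we
assume $\cX\le1$. The definitions and \eqref{par} give
\begin{gather}
\|\Lambda^{-\varrho}U\|+\|U\|_{H^N}+\nn f\lesssim\cX,\qquad
\nn f_D+\nn G_D\lesssim\cD^{1/2},\label{B1}\\
\|f\|_{H^ND}+\|G\|_{H^ND}+\|(E,B)\|_{H^{N-1}}\lesssim\cD_0^{1/2},\label{B2}\\
\|(E,B)\|_{W^{1,\infty}}\lesssim y^{1/2}\le(1+t)^{-\frac{1+\varrho}2}\cX
\le\min\{\tau^2,(1+t)^{-1-\vartheta}\}\,\cX.\label{B3}
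\end{gather}
In \eqref{B2} we used $|\xi|^{2-2\varrho}\ge1$ for $|\xi|\le1$, and in \eqref{B3} we used $N_0\ge3$.

\subsection{Energy Estimate Without Weight}
\hspace*{\fill}

\begin{lemma}\label{lem:E0}
There holds $\dot\cE_0+c\,\cD_0\lesssim\cX\cD$.
\end{lemma}

\begin{proof}
Multiply \eqref{mode} by $a_0$ and integrate. The derivative $\partial_ta_0$ supplies the last term
of $\cD_0$. It remains to bound $\int|\xi|^{-2\varrho}\mathsf s$ and $\int\xi^{2\alpha}\mathsf s$ for
$|\alpha|=N$.

By \eqref{P3}, \eqref{N2} and \eqref{PS},
\begin{gather*}
\|\Lambda^{-\varrho}S\|_{D^*}\lesssim\|U\|_{H^2}\|f\|_{L^2H^1_{k_0}}\lesssim\cX\cD^{1/2},\\
\|\Lambda^{-\varrho}\e^{-1}\bP S\|\lesssim\|(E,B)\|_{H^2}\|(n,j)\|\lesssim\cD .
\end{gather*}
Since $\|\Lambda^{-\varrho}G\|_D\le\cD^{1/2}$ and $\|\Lambda^{-\varrho}\bP f\|\lesssim\cX$, the first
integral is $O(\cX\cD)$.

For the second, split $S=(\Gamma(f,f)-K\bP f)-Kg$ in the term $\langle\widehat S,\widehat G\rangle$.
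By \eqref{N1}, \eqref{PS}, \eqref{B2} and the algebra property of $H^N$, all contributions are
$O(\cX\cD_0)$ except that of
\[
(\partial^\alpha Kg,\partial^\alpha G)=([\partial^\alpha,K]g,\partial^\alpha G)
-\tfrac12\big(q_0(E\cdot v)\partial^\alpha g,\partial^\alpha g\big).
\]
By \eqref{B3}, the last term is at most
$C\cX\tau^2\e^2\|w_{\alpha0}\partial^\alpha G\|_D^2\lesssim\cX\cD$. In the commutator, if $k\ge2$
derivatives fall on the field, we use \eqref{P1} with $(N-k,k-2)$. With \eqref{N2} this gives
\[
\|[\partial^\alpha,K]g\|_{D^*}\lesssim\|\nabla_x(E,B)\|_{L^\infty}\|g\|_{H^{N-1}H^1_{k_0}}
+\|(E,B)\|_{H^N}\|g\|_{H^{N-2}H^1_{k_0}}\lesssim\cX\nn g_D ,
\]
where \eqref{B3} provides the factor $\tau$ needed in the first product.
\end{proof}

\subsection{Weighted Energy Estimate}
\hspace*{\fill}

\begin{lemma}\label{lem:Ew}
For $|\alpha|+|\beta|\le N$,
\[
\dot\cE_\ab+c\,\cD_\ab\lesssim\sum_{|\alpha'|+|\beta'|\le N,\ |\beta'|<|\beta|}\cD_{\alpha'\beta'}
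+\cD_0+\cX\cD .
\]
\end{lemma}

\begin{proof}
Write $h=h_\alpha$, $H=\Zab h$, $w=w_\ab$ and $\mathcal T=v\cdot\nabla_x+K$. By \eqref{rVMB} and its
image under $\bP^\perp$,
\[
\e\dot h+\mathcal Th+LG=\Gamma(f,f)+r,\qquad
r=(E\cdot v)q_1\mu^{1/2}+\mathbf 1_{|\alpha|<N}(\bP\mathcal Tf-\mathcal T\bP f).
\]
Apply $\Zab$ and pair with $\e^{-1}\tau_\ab^2w^2H$. The time derivative of $\tau_\ab^2w^2$ produces
positive multiples of the last two terms of $\cD_\ab$. The operators $v\cdot\nabla_x$ and
$(v\times B)\cdot Z$ are skew and commute with the radial weight $w$. So, by \eqref{B3},
\begin{equation}\label{force}
\frac{\tau_\ab^2}\e|(\mathcal TH,w^2H)|
=\tau_\ab^2\Big|\Big(q_0E\cdot\Big(\frac{\nabla_vw}w+\frac v2\Big)wH,wH\Big)\Big|
\lesssim\cX\cD_\ab .
\end{equation}
It remains to bound $\tau_\ab^2(w\mathcal R,\e^{-1}wH)$ from above, where
\[
\mathcal R=-\Zab LG+\big(\Zab\Gamma(f,f)-[\Zab,K]h\big)
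-\sum_i\beta_iZ^{\alpha+e_i}_{\beta-e_i}h+\Zab r .
\]

\emph{Case 1: $|\alpha|<N$.} Here $\e^{-1}H=\Zab G$. By \eqref{wZL}, the first term of $\mathcal R$
contributes at most
\[
-c\,\tau_\ab^2\|w\Zab G\|_D^2+C\sum_{\beta'<\beta}\cD_{\alpha\beta'}+C\cD_0 .
\]
By Young's inequality, it now suffices to bound the other three terms, multiplied by $\tau_\ab w$,
in $L^2D^*$. Lemma \ref{lem:NL} bounds the second by $C\cX\cD^{1/2}$. For the third, \eqref{mm} gives
$w\le\jv^{\gamma_s}w_{\alpha+e_i,\beta-e_i}$, while $h=\e G$ and
$\e\tau_\ab\le\tau_{\alpha+e_i,\beta-e_i}$. So \eqref{K1} bounds it by
$C\sum_i\beta_i\cD_{\alpha+e_i,\beta-e_i}^{1/2}$. Finally $r$ is $\mu^{1/2}$ times a polynomial in
$v$, whose coefficients are $O(\cD_0^{1/2})$ in $H^{N-1}$ by \eqref{N1} and \eqref{B2}. This bounds
the fourth by $C\cD_0^{1/2}$.

\emph{Case 2: $|\alpha|=N$.} Now $\beta=0$, $\tau_\ab^2=\e\tau^2$, and the third term is absent. The
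fourth contributes
\[
\tau^2(\partial^\alpha r,w^2\partial^\alpha f)\lesssim
\tau^2\|\nabla_x^NE\|\,\|\partial^\alpha f\|_D\lesssim\cD_0 .
\]
For the first two write $\e^{-1}H=\partial^\alpha G+\e^{-1}\partial^\alpha\bP f$. Their pairing with
$\partial^\alpha G$ is treated as in Case 1. In the other pairing the powers of $\e$ cancel, and
$w^2\partial^\alpha\bP f$ is a Schwartz function of $v$. By \eqref{N1} and \eqref{B2} it is at most
\[
C\big(\|G\|_{H^ND}+\|U\|_{H^N}\|f\|_{H^ND}\big)\|f\|_{H^ND}\lesssim\cD_0 .\qedhere
\]
\end{proof}

\subsection{Time-weighted Energy Estimate}
\hspace*{\fill}

\begin{lemma}\label{lem:E1}
There holds $\dot\cE_1+c\,\cD_1\lesssim\cD_0+\sum_{|\alpha|\le N_0}\cD_{\alpha0}+\cX\cD$.
\end{lemma}

\begin{proof}
By \eqref{mode},
\[
\dot\cE_1+c(1+t)^{1+\varrho}z\le(1+\varrho)(1+t)^\varrho y
+(1+t)^{1+\varrho}\int a_1\mathsf s\dd\xi .
\]
For all $r,\eta>0$ we have $(1+t)^\varrho\le\eta r(1+t)^{1+\varrho}+(\eta r)^{-\varrho}$. On
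$\widehat g$ we use this with $r=\jv^{\gamma_s}$. On $(\bP\widehat f,\widehat E,\widehat B)$ we use it
with $r=|\xi|^2\jx^{-4}$. For this second choice
$r|(\bP\widehat f,\widehat E,\widehat B)|^2\le\mathsf d$, and
\[
a_1r^{-1-\varrho}=|\xi|^{-2\varrho}\jx^{2N_0+2+4\varrho}\lesssim a_0
\]
because $N_0+1+\varrho\le N$. Therefore
\[
(1+t)^\varrho y\le C\eta(1+t)^{1+\varrho}z
+C_\eta\Big(\cD_0+\sum_{|\alpha|\le N_0}\cD_{\alpha0}\Big).
\]
With $\eta$ small, this absorbs the linear term and supplies the second part of $\cD_1$.

For the nonlinear term, an integration by parts gives
$|f|_{H^1_{k_0}}^2\lesssim|f|_{L^2}|f|_{H^2_{2k_0}}$. Since $N_0+2<N$, it follows that
$\|\nabla_xf\|^2_{H^{N_0-1}H^1_{k_0}}\lesssim y^{1/2}\cX$. By \eqref{B3}, $y^{1/2}\le\cX/(1+t)$. So
\eqref{P2}, \eqref{N2} and \eqref{PS} yield
\[
\|\nabla_xS\|^2_{H^{N_0-1}D^*}\lesssim y^{3/2}\cX\le\frac{\cX^2y}{1+t},\qquad
\|\nabla_x\e^{-1}\bP S\|_{H^{N_0-1}}\lesssim z^{1/2}y^{1/2}\le\frac{\cX z^{1/2}}{1+t}.
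\]
By the Cauchy--Schwarz inequality, $\int a_1\mathsf s\lesssim\cX\big(z+\frac y{1+t}\big)$. After
multiplication by $(1+t)^{1+\varrho}$, the right-hand side is $\cX\cD_1$.
\end{proof}

\subsection{Uniform Energy Estimates}
\hspace*{\fill}

\begin{proposition}\label{prop}
There are $\eta,\delta_0,c_1>0$, independent of $\e$, such that the quadratic functional
\[
\cE(t,U)=\cE_0+\sum_{|\alpha|+|\beta|\le N}\eta^{1+|\beta|}\cE_\ab+\eta^2\cE_1
\]
satisfies
\begin{equation}\label{lyap}
\dot\cE+c_1\cD\le0
\end{equation}
for all $t\ge0$ and all regular states with $\cE(t,U)\le\delta_0^2$. Moreover
\begin{equation}\label{compare}
\oE\lesssim\cE,\qquad\oD\lesssim\cD,\qquad\cE|_{t=0}\lesssim\oE|_{t=0}.
\end{equation}
\end{proposition}

\begin{proof}
Add Lemmas \ref{lem:E0}--\ref{lem:E1} with the indicated coefficients. Apart from $\cX\cD$, each
dissipation term occurs on the right with a higher power of $\eta$ than on the left. Fixing $\eta$
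small, we obtain $\dot\cE+2c_1\cD\le C\cX\cD$ and $\cE\approx\cX^2$. This gives \eqref{lyap}.

We have $\partial_v^\beta=\sum_{\beta'\le\beta}p_{\beta\beta'}(v)Z^{\beta'}$ with polynomials of
degree at most $|\beta-\beta'|$, and likewise with $\partial_v$ and $Z$ exchanged. As $m_v\ge1$, we
have $\jv^{|\beta-\beta'|}w_\ab\le w_{\alpha\beta'}$. Also $\tau_\ab\le\tau_{\alpha\beta'}$, and
$\overline w_\ab\le w_\ab$ with equality at $t=0$. Together with \eqref{equiv}, this proves
\eqref{compare} for the weighted terms. For the others it is read off from $a_0$, $a_1$ and
$\mathsf d$.
\end{proof}

\section{Global Existence}\label{sec4}

\subsection{Approximate Solutions}
\hspace*{\fill}

Fix $\e$ and $R>1$. Let $J_R$ be the Fourier projection onto $\{R^{-1}\le|\xi|\le R\}$. Put
$W=e^{q\jv}$, $\cH=|v|^2-\Delta_v$ and $\|h\|_{(r)}=\|\cH^{r/2}h\|$. For $r\in\mathbb N$ this norm is
equivalent to $\sum_{|\beta|+|\beta'|\le r}\|v^{\beta'}\partial_v^\beta h\|$. Fix an even integer
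$k\ge k_0+1$, so that $\|h\|_D\lesssim\|h\|_{(k)}$ and $\|h\|_{(-k)}\lesssim\|h\|_{D^*}$. For
$\delta>0$ consider
\begin{equation}\label{approx}
\partial_tU=J_R\mathcal F(U)-\delta\mathcal AU,\qquad
\mathcal AU=(\bP^\perp W^{-1}\cH^{2k}Wf,\,0,\,0),\qquad J_RU=U .
\end{equation}

\begin{lemma}\label{lem:approx}
Let $U_0=J_RU_0$ be regular, with $\cE(0,U_0)\le\delta_0^2/4$. If $\delta$ is small enough, depending
on $\e$ and $R$, then \eqref{approx} has a regular solution on $[0,R]$ with $U(0)=U_0$, and
\begin{equation}\label{approxest}
\cE(t,U(t))+c_1\int_0^t\cD\dd t'\le e^{1/R}\cE(0,U_0).
\end{equation}
\end{lemma}

\begin{proof}
In this proof constants may depend on $\e$ and $R$.

\emph{Step 1: local solutions.} For $h=Wf$ the first equation reads
$\partial_th+\delta\cH^{2k}h=\mathcal G$, where $\mathcal G$ is a linear plus a bilinear expression
in $(h,E,B)$. It includes $\delta W\bP W^{-1}\cH^{2k}h$, which has finite rank in $v$ and a Schwartz
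kernel. On the range of $J_R$, derivatives in $x$ are bounded and $L^2_x\subset L^\infty_x$. So
\eqref{wG} with $w=W$ gives
\begin{equation}\label{tame}
\|\mathcal G\|_{(-k)}\le C\big(1+\|W^{3/4}f\|+\|(E,B)\|\big)\big(\|h\|_{(k)}+\|E\|\big).
\end{equation}
For even $r\ge0$, the operator $\cH^{r/2}W$ is a sum of terms $\phi Z^\beta$ with $|\beta|\le r$ and
$|\phi|+|\nabla\phi|\lesssim\jv^{r-|\beta|}W$. Hence \eqref{leibniz}, \eqref{equiv} and \eqref{wG}
show that the linear and bilinear parts of $\mathcal G$ are bounded from
$\|h\|_{(r+k)}+\|(E,B)\|$ to $\|\cdot\|_{(r-k)}$.

By the spectral theorem,
$\|e^{-\delta t\cH^{2k}}h\|_{(r+a)}\le C(\delta t)^{-a/(4k)}\|h\|_{(r)}$ for $a\ge0$. With $a=2k$,
Duhamel's formula and the contraction principle give a local solution, continuous in the norm
$\|h\|_{(k)}+\|(E,B)\|$. With $a=3k$, the same formula raises the regularity by $k$ at each step. So
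$h$ is $C^1$ in time for every norm $\|\cdot\|_{(r)}$. The Gauss laws persist, because $\mathcal A$
does not affect $n$, $E$ or $B$. Thus the solution is regular. By \eqref{tame} and Gronwall's lemma
with kernel $t^{-1/2}$, it continues as long as $\|W^{3/4}f\|+\|(E,B)\|\lesssim\cE^{1/2}$ stays
bounded.

\emph{Step 2: the energy inequality.} Let $\cE(\cdot\,;\cdot)$ be the symmetric bilinear form of
$\cE(t,\cdot)$. We claim that for $t\le R$,
\begin{equation}\label{garding}
\cE(U;\mathcal AU)\ge-C_R\,\cE(t,U).
\end{equation}
The terms that contain $\bP$ or one of the forms $I_1,I_2,I_3$ have finite rank in $v$. They are
$O(\|U\|^2)$, as one sees by moving all velocity derivatives onto the Gaussian factors.

The remaining weighted terms are positive multiples of
$(w_\ab\Zab W^{-1}\cH^{2k}Wf,H_\beta)$, where $\alpha$ is fixed and $H_\beta=w_\ab\Zab f$. Count $v$
and $\partial_v$ as having order one. The functions $\nabla_v\log W$ and $\nabla_v\log w_\ab$ are
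bounded, with all their derivatives. So conjugating $\cH^{2k}$ by these weights changes it by an
operator of order at most $4k-1$, and its commutators with $Z$ also have order at most $4k-1$. As
$w_\ab\le w_{\alpha\beta'}$ for $\beta'\le\beta$, the term is at least
\[
\|H_\beta\|_{(2k)}^2-C\sum_{\beta'\le\beta}\|H_{\beta'}\|_{(2k)}\|H_\beta\|_{(2k-1)} .
\]
We sum over $\beta$ and use $\|H\|_{(2k-1)}\le\eta'\|H\|_{(2k)}+C_{\eta'}\|H\|$ with $\eta'$ small.
This leaves the lower bound $-C\sum_\beta\|H_\beta\|^2$. The unweighted terms are treated in the same
way at each $\xi$, with $\beta=0$ and weight $1$. This proves \eqref{garding}.

The form $\cE$ is diagonal in $\xi$, so $\cE(U;J_R\mathcal F(U))=\cE(U;\mathcal F(U))$. By
\eqref{lyap} and \eqref{garding},
\[
\frac{\mathrm d}{\mathrm dt}\cE+c_1\cD\le2\delta C_R\,\cE\qquad\text{as long as }\cE\le\delta_0^2 .
\]
If $2\delta C_RR\le1/R$, then $\cE$ stays below $e\delta_0^2/4<\delta_0^2$. So the solution reaches
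$t=R$ and satisfies \eqref{approxest}.
\end{proof}

\subsection{Proof of Global Existence}
\hspace*{\fill}

\begin{proof}[{\bf Proof of Theorem \ref{th1}}]
\emph{Existence.} Let $U_0$ be the initial state. By \eqref{compare}, $\cE(0,U_0)\le\delta_0^2/8$ if
$\delta_1$ is small. There are regular states $U_0^R=J_RU_0^R$ that tend to $U_0$ in the norm
$\cE(0,\cdot)^{1/2}$. To get them, apply $J_R$, keep $(\bP f,E,B)$, and replace $g$ by
$\bP^\perp\tilde g$, where $\tilde g$ is a truncation and mollification of $g$ in $v$. For large $R$
let $U^R$ be given by Lemma \ref{lem:approx}, with $\delta\le1/R$.

By \eqref{approxest}, $W^{3/4}f^R$ is bounded in $H^{N-1}(\R^6)$ and $(E^R,B^R)$ is bounded in $H^N$,
uniformly in time. By \eqref{approx}, the time derivatives are bounded in a local Sobolev space of
negative order. By the theorems of Rellich and Ascoli, a subsequence converges to some $U$, locally
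uniformly in $t$, in $L^2_{\rm loc}(\R^3_x;H^1_{k_0}\times\R^6)$. By \eqref{N2} the sources $S^R$
converge weakly to $S$ in $L^2D^*$. Moreover $J_R\to I$ strongly, and $\delta\mathcal AU^R\to0$ in
distributions. Hence $U$ solves \eqref{rVMB} with data $U_0$. Weak lower semicontinuity in
\eqref{approxest} gives
\begin{equation}\label{final}
\cE(t,U(t))+c_1\int_0^t\cD\dd t'\le\cE(0,U_0),\qquad t\ge0 .
\end{equation}

\emph{The estimates.} Let $\cE^\flat$ be the right-hand side of \eqref{oE}, and choose $C_1$ with
$\cE\le C_1\cE^\flat$ at $t=0$. By \eqref{compare}, $\min\{\cE,C_1\cE^\flat\}$ is equivalent to
$\cE^\flat$, and it equals $\cE$ at $t=0$. With this representative of $\oE$, \eqref{final} gives
\eqref{est1}. The term $\cE_1$ gives \eqref{est2} for $k=1$. The case $k=0$ then follows from
$\|U\|\le\|\Lambda^{-\varrho}U\|^{1/(1+\varrho)}\|\Lambda U\|^{\varrho/(1+\varrho)}$.

\emph{Uniqueness.} Let $U^\circ$ be another solution with the same data and with $\oE$ bounded on
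$[0,T]$. Mark differences by a tilde, so that
\[
\tilde S=\Gamma(f,\tilde f)-K\tilde f+\Gamma(\tilde f,f^\circ)-\tilde Kf^\circ .
\]
Take $w=\exp(\frac q2(1+t)^{-\vartheta}\jv)$ and $Y^2=\|w\tilde f\|^2+\|(\tilde E,\tilde B)\|^2$. On
$[0,T]$ both $wf$ and $wf^\circ$ are bounded in $H^N(\R^6)$ with every polynomial weight. So we may
pair the equation for $\tilde f$ with $w^2\tilde f$. By \eqref{wG}, \eqref{wL} and the identity in
\eqref{force},
\begin{align*}
&\frac12\frac{\mathrm d}{\mathrm dt}Y^2
+\Big(\frac{c_0}{\e^2}-\frac{C_0}\e\sup_x|f|_*\Big)\|w\tilde f\|_D^2
+\Big(\frac{q\vartheta}{2(1+t)^{1+\vartheta}}-(1+q)\|E\|_{L^\infty}\Big)\|\jv^{1/2}w\tilde f\|^2\\
&\qquad\le C(\e,T,U^\circ)\,Y\big(Y+\|w\tilde f\|_D\big).
\end{align*}
By \eqref{final} and \eqref{B3}, $\sup_x|f|_*+(1+t)^{1+\vartheta}\|E\|_{L^\infty}\lesssim\delta_1$.
So for $\delta_1$ small, independently of $\e$ and $T$, the first bracket is at least $c_0/2$ and the
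second is nonnegative. Gronwall's lemma gives $Y=0$.
\end{proof}

\section{Limit to Two-fluid Incompressible NSFM System with Ohm's Law}\label{sec5}

We use the moment method of \cite{BGL}, as applied to the VMB system in \cite{AS,JLuo}. The acoustic
waves are removed by dispersion, as is usual for low Mach number limits in the whole space \cite{DG}.

\begin{proof}[{\bf Proof of Theorem \ref{th2}}]
Fix $T>0$. Constants may depend on $T$ but not on $\e$.

\emph{Step 1: compactness.} By \eqref{final}, $U^\e$ is bounded in $L^\infty_tH^N$, $f^\e$ is bounded
in $L^\infty_{t,x}H^1_{k_0}$, and $G^\e$ is bounded in $L^2_t(H^ND\cap L^2H^1_{k_0})$. Along a
subsequence, $U^\e$ and $G^\e$ have weak limits $U$ and $G$, with $f=\bP f$ and $\bP G=0$. We denote
the moments of $G$ by $\Sigma,\Theta,j,\omega$.

By \eqref{laws}, the \emph{slow variables} $\mathcal Pu^\e$, $\frac35\theta^\e-\frac25\rho^\e$,
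$n^\e$, $E^\e$, $B^\e$ have time derivatives bounded in $L^2(0,T;H^{N-1})$. So they converge in
$C([0,T];H^{N-1}_{\rm loc})$, and their limits are in $C([0,T];H^{N-1})$.

The rest of $\bP f^\e$ is described by $V^\e=\rho^\e+\theta^\e+ic_*\Lambda^{-1}\nabla_x\cdot u^\e$,
with $c_*=\sqrt{5/3}$. By \eqref{laws}, $\partial_tV^\e-ic_*\e^{-1}\Lambda V^\e$ is bounded in
$L^2(0,T;H^1)$. Polar coordinates in $\xi$ and Plancherel's theorem in $t$ give
\[
\sup_x\int_\R|e^{it\Lambda}\phi(x)|^2\dd t\lesssim\|\nabla\phi\|^2 .
\]
By Duhamel's formula, $\sup_x\|V^\e(\cdot,x)\|_{L^2(0,T)}\lesssim\sqrt\e$. The same holds for the
Riesz transforms of $V^\e$, hence for $(I-\mathcal P)u^\e$. Thus $\nabla_x\cdot u=0$,
$\rho+\theta=0$, and $U^\e\to U$ in $L^2_{\rm loc}([0,T]\times\R^3_x;H^1_{k_0}\times\R^6)$. By
interpolation, $U^\e\to U$ in $L^2(0,T;H^{N-1}_{\rm loc})$.

\emph{Step 2: the limit equations.} We can now pass to the limit in Maxwell's equations and in
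\eqref{laws}. This gives
\begin{equation}\label{limlaws}
\partial_tu+\mathcal P\nabla_x\cdot\Sigma=\tfrac12\mathcal P(nE+j\times B),\quad
\partial_t\theta+\tfrac25\nabla_x\cdot\Theta=0,\quad\partial_tn+\nabla_x\cdot j=0,
\end{equation}
with the stated initial values. Multiplying the kinetic equation by $\e$ and letting $\e\to0$, we
also get
\begin{equation}\label{LG}
LG-\Gamma(f,f)=\Big\{v\cdot\big(E+u\times B-\tfrac12\nabla_xn\big)q_1
-(\mathsf A:\nabla_xu+\mathsf B\cdot\nabla_x\theta)q_2\Big\}\mu^{1/2}.
\end{equation}
Write $f_\pm=\phi_\pm\mu^{1/2}$. For small $a$, the functions $\mu e^{a\phi_\pm}$ are Maxwellians
with a common velocity and temperature, so their collision terms vanish. At order $a^2$ this says
$\Gamma(f,f)=\frac12L([\phi_+^2,\phi_-^2]\mu^{1/2})$.

By \eqref{coer} and the Lax--Milgram lemma, $L$ is invertible from the microscopic part of $D$ to
that of $D^*$. It commutes with $O(3)$ and with the exchange of species. Solving \eqref{LG} for $G$
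and taking moments, we find
\begin{gather*}
\Sigma=u\otimes u-\tfrac13|u|^2I-\nu(\nabla_xu+\nabla_xu^{\mathsf T}),\qquad
\Theta=\tfrac52(u\theta-\kappa\nabla_x\theta),\\
j=nu+\sigma\big(E+u\times B-\tfrac12\nabla_xn\big),\qquad\omega=n\theta .
\end{gather*}
Here, with $\mathcal I(\phi)=\langle L^{-1}(\phi\mu^{1/2}),\phi\mu^{1/2}\rangle$,
\begin{equation}\label{coef}
\nu=\tfrac12\mathcal I(\mathsf A_{12}q_2),\qquad\kappa=\tfrac15\mathcal I(\mathsf B_1q_2),\qquad
\sigma=\mathcal I(v_1q_1).
\end{equation}
This gives \eqref{NSFM} and the regularity of $j$ and $\omega$.

If $\tilde V=(\tilde u,\tilde\theta,\tilde n,\tilde E,\tilde B)$ is the difference of two solutions in
this class, then $\tilde j=-\frac\sigma2\nabla_x\tilde n+O(|\tilde V|)$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\|\tilde V\|^2+\sigma\|\nabla_x\tilde n\|^2
\lesssim\|\tilde V\|\big(\|\tilde V\|+\|\nabla_x\tilde n\|\big).
\]
So the solution is unique, and the whole family converges.

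\emph{Step 3: uniform convergence of the field.} In this step we omit the index $\e$. Let
$f_o=\frac12(f_+-f_-)q_1=\frac n2q_1\mu^{1/2}+\e G_o$ and $e_o=|f_o|^2_{L^2}+|E|^2+|B|^2$. Since
$\langle S,q_1\mu^{1/2}\rangle=0$, the system \eqref{rVMB} gives
\[
\partial_te_o+\nabla_x\cdot\big(nj+\e\langle vG_o,G_o\rangle+2E\times B\big)
+2\langle LG_o,G_o\rangle=2\langle\Gamma(f,f_o)-Kf,G_o\rangle .
\]
The flux is bounded in $L^1_{t,x}$ by \eqref{final}. The right-hand side is at most
$C(e_o^{1/2}+\e|G_o|_D)|G_o|_D$. Multiply by a cutoff that vanishes for $|x|\le R$ and equals $1$ for
$|x|\ge2R$. By \eqref{coer} and Gronwall's lemma,
\[
\sup_{t\le T}\int_{|x|\ge2R}e_o\dd x\lesssim\int_{|x|\ge R}e_o(0)\dd x+\frac1R+\e .
\]
Together with Step 1, this shows that the fields converge in $C([0,T];L^2)$. The uniform decay
\eqref{est2} extends the convergence to all $t\ge0$. Interpolation with the $H^N$ bound completes the
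proof of (1).

\emph{Step 4: well-prepared data.} Put $\Gamma^\e=\Gamma(f^\e,f^\e)$ and $\Gamma^0=\Gamma(f,f)$. We
have
\[
-\e^{-1}(K^\e f^\e,f^\e)=\tfrac12\big(q_0(E^\e\cdot v)f^\e,f^\e\big)=(n^\e E^\e,u^\e)+O(\e)
\quad\text{in }L^1(0,T).
\]
Hence the $L^2$ energy identity \eqref{basic} reads
\[
\tfrac12\|U^\e(t)\|^2+\int_0^t\big\{(LG^\e-\Gamma^\e,G^\e)-(n^\e E^\e,u^\e)\big\}\dd t'
=\tfrac12\|U^\e(0)\|^2+O(\e).
\]
The limit satisfies the same identity without error. To see this, test \eqref{limlaws} with $2u$,
$5\theta$, $\frac12n$ and Maxwell's equations with $E$, $B$, and use \eqref{LG} paired with $G$.

Subtract the two identities, and put $\tilde U=U^\e-U$, $\tilde G=G^\e-G$,
$\tilde\Gamma=\Gamma^\e-\Gamma^0$. Under the hypothesis of (2), $U^\e(0)\to U(0)$. The product
$(\tilde U,U)$ involves only the slow variables, so it tends to zero uniformly on $[0,T]$. The terms
$\int_0^t(n^\e E^\e,u^\e)$ converge by Step 3, since $n^\e=\nabla_x\cdot E^\e$. Moreover
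\[
(LG^\e-\Gamma^\e,G^\e)-(LG-\Gamma^0,G)
=(L\tilde G-\tilde\Gamma,\tilde G)+(2LG-\Gamma^0,\tilde G)-(\tilde\Gamma,G).
\]
As $\tilde G$ and $\tilde\Gamma$ tend to zero weakly, the integrals over $[0,t]$ of the last two
terms tend to zero, uniformly in $t\le T$. Finally
$\tilde\Gamma=\Gamma(\tilde f,f^\e)+\Gamma(f,\tilde f)$, so \eqref{K4} gives
$\|\tilde\Gamma\|_{D^*}\lesssim\|\tilde U\|+\e\|G^\e\|_D$. With \eqref{coer} we arrive at
\[
\|\tilde U(t)\|^2+c\int_0^t\|\tilde G\|_D^2\dd t'\le C\int_0^t\|\tilde U\|^2\dd t'+o(1),
\qquad t\le T .
\]
Thus $\tilde U\to0$ in $C([0,T];L^2)$ and $\tilde G\to0$ in $L^2(0,T;L^2D)$. Assertion (2) follows
from \eqref{est2} and interpolation, as in Step 3.
\end{proof}

\end{document}
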